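\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
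\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The DK conjecture for orbisurfaces]{Log discrepancies and the DK conjecture for orbisurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kawamata's DK conjecture for smooth Deligne--Mumford surfaces: an inequality between canonical divisors induces a fully faithful functor between derived categories, and an equality induces an equivalence. The inequality is known to be insufficient in every higher dimension. We also decompose the orthogonal complement into curves and exceptional objects, and count them in terms of log discrepancies. The proof factors an arbitrary $K$-inequality into McKay equivalences and monotone toroidal steps.
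\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The DK conjecture}
Bondal and Orlov \cite{BO02} and Kawamata \cite{Kaw02} proposed that, within a birational class, the derived category grows with the canonical divisor. Kawamata then extended this prediction to orbifolds, so as to include the McKay correspondence. Let $\sX$ be a smooth separated Deligne--Mumford stack with trivial generic stabilizer and quasi-projective coarse space $X$. Its canonical divisor is the pull-back of $K_X+B_X$, where
\[
B_X=\sum_C\Bigl(1-\frac1{m_\sX(C)}\Bigr)C
\]
and $m_\sX(C)$ is the order of the generic stabilizer along the prime divisor $C$.

\begin{conjecture}[{\cite[Conj.~1.1]{Kaw06b}, \cite{Kaw05}}]\label{conj}
Let $\sX$ and $\sY$ be two such stacks, and let $\mu\colon W\to X$ and $\nu\colon W\to Y$ be proper birational morphisms with
\begin{equation}\label{eq_K}
\nu^*(K_Y+B_Y)\le\mu^*(K_X+B_X).
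\end{equation}
Then there is a fully faithful exact functor $D^b(\Coh\sY)\to D^b(\Coh\sX)$. If equality holds in \eqref{eq_K}, the two categories are equivalent.
\end{conjecture}

Kawamata established this for the elementary toroidal birational maps \cite{Kaw05,Kaw06a,Kaw16}. Recently, N.~Zhang and S.~Zhang \cite{ZZ26} showed that the first assertion is false in every dimension $n\ge3$, already for smooth projective varieties. They also point out that it is true for smooth surfaces, where \eqref{eq_K} forces $X\to Y$ to be a sequence of blow-ups.

This leaves the case of surfaces with stabilizers. Here \eqref{eq_K} does not give a morphism in either direction, even between the coarse spaces, and the birational map need not be toroidal. In this paper we prove Conjecture \ref{conj} in dimension two, with no restriction on the stabilizers or on the branch curves.

\subsection*{Notation and conventions}
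The base field is $\C$, and $D(\sX)\coloneqq D^b(\Coh\sX)$. Canonical divisors on birational surfaces are defined by one and the same rational $2$-form. We write $\sY\le\sX$ if \eqref{eq_K} holds, and call $\sX$ and $\sY$ \emph{$K$-equivalent} if it is an equality. The log discrepancy of a divisor $F$ over $X$ with respect to $(X,B_X)$ is denoted $a_\sX(F)$. Thus $a_\sX(C)=1/m_\sX(C)$ for a curve $C\subset X$, and $\sY\le\sX$ means that $a_\sX(F)\le a_\sY(F)$ for all $F$. In a semiorthogonal decomposition there are no morphisms from right to left.

\subsection*{Summary of results}
For a divisor $F$ over $X$, set
\[
h_\sX(F)\coloneqq\Bigl\lfloor\frac1{a_\sX(F)}\Bigr\rfloor+\Bigl\lceil\frac1{a_\sX(F)}\Bigr\rceil .
\]
Call $F$ a \emph{common curve} if it is a curve both on $X$ and on $Y$.

\begin{thm}\label{thm_main}
Let $\sY\le\sX$ be as in Conjecture \ref{conj}, of dimension two. There are a fully faithful functor $\Phi\colon D(\sY)\to D(\sX)$ and a semiorthogonal decomposition
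\[
D(\sX)=\langle\sA_1,\dots,\sA_s,\Phi D(\sY)\rangle ,
\]
where the $\sA_i$ are, in some order:
\begin{enumerate}[(i)]
\item for each common curve $C$, exactly $m_\sX(C)-m_\sY(C)$ copies of the derived category of the normalization of $C$;
\item exactly $\sum_F\bigl(h_\sX(F)-h_\sY(F)\bigr)$ categories generated by one exceptional object, where $F$ runs over all divisors which are not common curves.
\end{enumerate}
The functor $\Phi$ is an equivalence if and only if $\sX$ and $\sY$ are $K$-equivalent.
\end{thm}

The sum in (ii) has finitely many non-zero terms, all of them positive. We deduce Theorem \ref{thm_main} from a statement in birational geometry.

\begin{thm}\label{thm_fact}
In the situation of Theorem \ref{thm_main} there is a chain
\[
\sY=\sZ^0\le\sZ^1\le\dots\le\sZ^n=\sX
\]
in which every step is a crepant McKay modification or its inverse, a toric extraction, a toric contraction, or a root step.
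\end{thm}

These operations are defined in Sections \ref{sec_mckay}, \ref{sec_toric} and \ref{sec_root}. The difficulty is to make the chain monotone, since a divisorial contraction of orbisurfaces is in general not toroidal. Proposition \ref{prop_gap} shows that a non-toroidal contraction changes the \emph{reciprocal} of the log discrepancy of some toric divisor by at least $1$. Hence an integer lies between the two reciprocals, and extracting that divisor with that integer as its stabilizer order produces an intermediate orbisurface.

\begin{remark}
The closest earlier results compare $[\C^2/G]$, for $G\subset\GL_2$, with a resolution of $\C^2/G$. They are due to Kapranov--Vasserot \cite{KV00} for $G\subset\SL_2$, to Ishii--Ueda \cite{IU15} for small groups and the minimal resolution, and to Kawamata \cite{Kaw16,Kaw18} for the maximal resolution. We take from these works the idea of first resolving the quotient by $G\cap\SL_2$. The functors of Section \ref{sec_steps}, and the method used to study them, are Kawamata's \cite{Kaw05,Kaw06a}; we include proofs in order to identify and count the complementary pieces globally. The new ingredients are Section \ref{sec_gap} and the resulting factorization. We make no claim about the second assertion of Conjecture \ref{conj} in higher dimension.
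\end{remark}

\section{Preliminaries}

\subsection{Orbisurfaces}

\begin{definition}
An \emph{orbisurface} is a smooth, connected, separated Deligne--Mumford stack of dimension two, with trivial generic stabilizer and quasi-projective coarse space. We refer to $m_\sX(C)$ as the \emph{multiplicity} of the curve $C$.
\end{definition}

\'Etale locally on $X$, an orbisurface is $[\C^2/G]$ with $G\subset\GL_2$ finite, so $(X,B_X)$ is klt. Conversely, a klt surface pair with coefficients of the form $1-1/m$ is locally such a quotient, because its index one cover is Du Val. It therefore comes from an orbisurface, and the pair determines the orbisurface (see \cite{Kaw05,GS17}).

All birational maps below have graphs which are proper over both surfaces. A \emph{divisor} is a prime divisor on some birational model, identified with its valuation. We use the following facts on rational singularities \cite{Art62,Lip69}. A normal surface which is proper and birational over a klt surface is $\Q$-factorial and projective over it, and any set of its exceptional curves can be contracted. In particular, any finite set of divisors over a klt surface can be extracted without extracting others.

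\begin{lemma}\label{lem_compare}
Let $\sX$ and $\sY$ be birational orbisurfaces, and let $W$ be the normalization of the graph of $X\dashrightarrow Y$.
\begin{enumerate}[(i)]
\item The curves of $W$ are the divisors which lie on $X$ or on $Y$. If every curve of $X$ lies on $Y$, then $Y\dashrightarrow X$ is a morphism.
\item We have $\sY\le\sX$ if and only if $a_\sX(C)\le a_\sY(C)$ for all curves $C$ of $X$ and of $Y$.
\item Let $V\to X$ be proper and birational, with $V$ normal. Give the curves $C\subset V$ multiplicities $m(C)$, almost all equal to $1$, such that $a_\sX(C)\le1/m(C)$. These data define an orbisurface $\mathcal V\le\sX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $W\to X\times Y$ is finite, so no curve is contracted by both projections. Together with Zariski's main theorem, this gives (i). On $W$, the difference of the two sides of \eqref{eq_K} is the $\Q$-Cartier divisor $\sum_C(a_\sY(C)-a_\sX(C))C$, which gives (ii). In (iii), the divisor $K_V+B_V$ is at most the pull-back of $K_X+B_X$, so $(V,B_V)$ is klt.
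\end{proof}

We will check properties of functors locally, in the usual way (compare \cite{Kaw05,CT08}). Let $q\colon\sW\to\sZ$ and $p\colon\sW\to\sZ'$ be morphisms of Deligne--Mumford stacks which are proper over a base $S$, where $\sZ$ and $\sZ'$ are orbisurfaces. The functor $\Phi=\dR p_*\dL q^*$ has the right adjoint $\Phi^R=\dR q_*p^!$. Both functors, as well as the unit and the counit, commute with \'etale base change on $S$. Hence it can be tested \'etale locally on $S$ whether $\Phi$ is fully faithful, or an equivalence. If it is fully faithful, then
\[
D(\sZ')=\langle\ker\Phi^R,\Phi D(\sZ)\rangle .
\]

\subsection{The derived McKay correspondence}\label{sec_mckay}

\begin{definition}
An orbisurface is \emph{faithful} if every stabilizer acts faithfully on the fibre of the canonical bundle.
\end{definition}

The stabilizers of a faithful orbisurface embed in $\C^*$ through the determinant. In particular they are abelian.

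\begin{proposition}\label{prop_mckay}
Every orbisurface $\sX$ is $K$-equivalent to a faithful orbisurface $\sX^\flat$ such that $D(\sX^\flat)\simeq D(\sX)$.
\end{proposition}

\begin{proof}
Let $P$ be the coarse space of the $\C^*$-torsor associated with $\omega_\sX$, and put $\bar\sX=[P/\C^*]$. If $\sX$ is locally $[\C^2/G]$ and $G_0=G\cap\SL_2$, then $\sX\to\bar\sX$ is locally
\[
[\C^2/G]\to[(\C^2/G_0)/(G/G_0)].
\]
So $\bar\sX$ has Du Val singularities, and its stabilizers act faithfully on its canonical bundle. Let $\sX^\flat\to\bar\sX$ be the minimal resolution. It is representable and crepant. Hence $\sX^\flat$ is faithful and $K$-equivalent to $\sX$.

Consider the functor defined by the correspondence $(\sX^\flat\times_{\bar\sX}\sX)_{\rm red}$. \'Etale locally on $\bar\sX$, it is the McKay functor between the minimal resolution of $\C^2/G_0$ and $[\C^2/G_0]$. That functor is an equivalence \cite{KV00,BKR01}.
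\end{proof}

We call $\sX^\flat$ the \emph{McKay modification} of $\sX$.

\subsection{Toric modifications}\label{sec_toric}

Let $z$ be a point of an orbisurface $\sZ$ whose stabilizer $G$ is abelian, of order $r$. A \emph{chart} at $z$ is an identification of $(\sZ,z)$ with $([\C^2/G],0)$ over a common \'etale neighbourhood of the coarse spaces, such that $G$ is diagonal in the coordinates $x_1,x_2$. Let $M\subset\Z^2$ be the lattice of invariant Laurent monomials. Its dual is
\[
N=\{(\beta_1,\beta_2)\in\Q^2\mid\diag(e^{2\pi i\beta_1},e^{2\pi i\beta_2})\in G\},
\]
and contains $\Z^2=\Z e_1+\Z e_2$ with index $r$. A point $b\in N$ is \emph{interior} if both of its coordinates are positive. Then $b=kv$ with $v$ primitive, and $v$ defines a toric divisor $F_v$ over $z$. For any orbisurface $\sX$ birational to $\sZ$ we write
\[
A_\sX(b)\coloneqq k\,a_\sX(F_v).
\]

Let $b_1,\dots,b_s$ be interior points on distinct rays, listed in order from $b_0\coloneqq e_1$ to $b_{s+1}\coloneqq e_2$, and write $b_i=k_iv_i$. Extract $F_{v_1},\dots,F_{v_s}$ and give them the multiplicities $k_1,\dots,k_s$. The result is an orbisurface $\sZ'$, which over the chart is the toric stack with stacky fan $(N;b_0,\dots,b_{s+1})$ \cite{BCS05}. The case $s=0$ is $\sZ$ itself. For $s=1$ we write $\sZ'=\sZ_b$. We call the passage from $\sZ$ to $\sZ_b$ a \emph{toric extraction}, and its inverse a \emph{toric contraction}.

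The toric boundary $\partial$ of $\C^2/G$ is log canonical, and $K+\partial$ is trivial. So the log discrepancy $\ell(F)$ of a divisor $F$ over $z$ with respect to $\partial$ is a non-negative integer. It vanishes exactly when $F$ is toric.

\begin{lemma}\label{lem_toric}
Keep the notation above, and put $\ord_Fx_i\coloneqq\frac1r\ord_F(x_i^r)$.
\begin{enumerate}[(i)]
\item For every divisor $F$ over $z$ we have $a_\sZ(F)=\ell(F)+\ord_Fx_1+\ord_Fx_2$.
\item The function $A_{\sZ'}$ is the restriction of the function which is linear on each cone of the fan and equals $1$ at each $b_i$. If $F$ lies over $z$ and is not toric, then $a_{\sZ'}(F)>1$.
\item If $\sZ$ is faithful, then $A_\sZ(b)\ne1$ for every interior point $b$.
\item Let $m_1,m_2$ be the multiplicities of the two axes, and let $\det_N$ denote the absolute value of the determinant in a basis of $N$. Then
\[
\sum_{F\text{ over }z}\bigl(h_{\sZ'}(F)-1\bigr)=\sum_{i=0}^s{\det}_N(b_i,b_{i+1})-m_1-m_2+1 .
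\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial'$ be the toric boundary of the coarse space $Z'$. It is crepant to $\partial$, so
\[
a_{\sZ'}(F)=\ell(F)+\ord_F(\partial'-B_{Z'}).
\]
The coefficient of a boundary curve in $\partial'-B_{Z'}$ is the reciprocal of its multiplicity. This gives (i) and (ii). An interior point with $\beta_1+\beta_2=1$ defines a non-trivial element of $G\cap\SL_2$, which gives (iii).

For (iv), consider the lattice polygon with vertices $0,b_0,\dots,b_{s+1}$. The number $h_{\sZ'}(F_v)-1$ counts the non-zero lattice points on the ray of $v$, with weight $2$ if they lie inside the polygon and weight $1$ if they lie on its boundary. Non-toric divisors contribute $0$ by (ii). The remaining lattice points of the polygon are the $m_1+m_2+1$ boundary points on the axes. Now apply Pick's formula.
\end{proof}

If the stabilizer at $z$ is trivial or is generated by one reflection, then every divisor over $z$ has log discrepancy greater than $1$. This is the case at all but finitely many points. Applying Lemma \ref{lem_toric}(ii) to $\sX^\flat$, we see that only finitely many divisors $F$ exceptional over $X$ have $a_\sX(F)\le1$.

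\section{An inequality for reciprocal log discrepancies}\label{sec_gap}

Throughout this section, $\sY\le\sX$ are orbisurfaces satisfying
\begin{equation}\tag{$*$}\label{eq_star}
X\to Y\text{ is a morphism, and }m_\sX(C)=m_\sY(C)\text{ for every curve }C\text{ of }Y.
\end{equation}
Our aim is to find a toric extraction of $\sY$ which is still dominated by $\sX$.

\begin{thm}\label{thm_step}
Assume that $\sY$ is faithful and that $X\to Y$ contracts a curve to the point $y$. Then there are a chart at $y$ and an interior point $b$ such that
\[
A_\sY(b)>1\qquad\text{and}\qquad\sY\le\sY_b\le\sX .
\]
\end{thm}

The main point is the following estimate.

\begin{proposition}\label{prop_gap}
Let $y\in\sY$ be a point with abelian stabilizer. Suppose that the fibre of $X\to Y$ over $y$ is an irreducible curve $E$ which is not toric in any chart. Then there are a chart at $y$ and a toric divisor $F$ over $y$ with
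\[
\frac1{a_\sX(F)}\ge\frac1{a_\sY(F)}+1 .
\]
\end{proposition}

\begin{proof}
\emph{Choice of the chart.} The number $\ord_Ex_1+\ord_Ex_2$ lies in $\frac1r\Z$, and it is at most $a_\sY(E)$ by Lemma \ref{lem_toric}(i). Choose a chart which maximizes it. Write
\[
(\ord_Ex_1,\ord_Ex_2)=e\,v,
\]
with $v=(v_1,v_2)\in N$ primitive and $e\ge1$ an integer. Let $Y'\to Y$ be the extraction of $F\coloneqq F_v$. The centre of $E$ on $Y'$ lies in the open torus orbit of $F$. Since $E\neq F$, it is a closed point $\xi$. Both $Y'$ and $F$ are smooth at $\xi$, and $\ord_E(F)=e$.

Put $n_i=rv_i$. The linear form $u\mapsto r(u_1v_2-u_2v_1)$ maps $N$ onto $\Z$, because $v$ is primitive. Hence $n_1,n_2$ are positive integers, and the monomial $x_1^{n_2}x_2^{-n_1}$ generates $M\cap v^\perp$. It is therefore a coordinate on the open orbit of $F$. Let $c\ne0$ be its value at $\xi$. If $n_1=1$, then $x_2-c^{-1}x_1^{n_2}$ is an eigenfunction of $G$ whose order along $E$ exceeds that of $x_2$. Using it in place of $x_2$ contradicts the choice of the chart. By symmetry, we conclude that $n_1,n_2\ge2$.

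Set $a\coloneqq a_\sY(F)$, and let $\varphi\coloneqq-F^2$, computed on $Y'$. The toric formulas give $a=(n_1+n_2)/r$ and $\varphi=r/(n_1n_2)$. Therefore
\begin{equation}\label{eq_aphi}
a\varphi=\frac1{n_1}+\frac1{n_2}\le1 .
\end{equation}

\emph{Adjunction.} Let $g\colon W\to Y'$ be the extraction of $E$, and let $F_W\simeq F$ be the strict transform of $F$. Put $\kappa\coloneqq F_W\cdot E>0$ and $\ell\coloneqq\ell(E)\ge1$. From $g^*F=F_W+eE$ we get
\[
-F_W^2=\varphi+e\kappa .
\]
Near $\xi$, the toric boundary of $Y'$ is $F$, so
\[
K_W+F_W+E=g^*(K_{Y'}+F)+\ell E .
\]
Restrict this equality to $F_W$. Since $Y'$ and $F$ are smooth at $\xi$, the different $\Diff_{F_W}(E)$ has coefficient $\ell\kappa$ at the point $F_W\cap E$. The pair $(W,F_W+E)$ is not plt at that point, as two curves with coefficient one meet there. Inversion of adjunction \cite[Thm.~4.9]{Kol13} says that the pair is plt at a point of $F_W$ exactly when the different has coefficient less than one there. Thus
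\begin{equation}\label{eq_lk}
\ell\kappa\ge1 .
\end{equation}

\emph{The estimate.} Put $a'\coloneqq a_\sX(F)$ and $m\coloneqq m_\sX(E)$. Lemma \ref{lem_toric}(i) gives $a_\sY(E)=ea+\ell$. By Lemma \ref{lem_compare}(i), over a neighbourhood of $y$ there is a morphism $W\to X$, which contracts $F_W$. By \eqref{eq_star}, the pull-back of $K_X+B_X$ minus that of $K_Y+B_Y$ is, over this neighbourhood,
\[
(a-a')F_W+\Bigl(ea+\ell-\frac1m\Bigr)E .
\]
This divisor has degree zero on $F_W$. In other words, $(a-a')(\varphi+e\kappa)=(ea+\ell-\frac1m)\kappa$, or
\[
\chi\coloneqq a'(\varphi+e\kappa)=a\varphi-\ell\kappa+\frac\kappa m .
\]
We have $\chi>0$ because $(X,B_X)$ is klt. We have $\chi\le a\varphi$ because $\ell\ge1\ge1/m$. Finally, $\chi\le\kappa/m$ by \eqref{eq_aphi} and \eqref{eq_lk}. It follows that
\[
\frac1{a'}=\frac\varphi\chi+\frac{e\kappa}\chi\ge\frac1a+em\ge\frac1a+1 .\qedhere
\]
\end{proof}

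\begin{lemma}\label{lem_candidate}
Under the hypotheses of Theorem \ref{thm_step}, there are a chart at $y$ and an interior point $b$ with
\begin{equation}\label{eq_candidate}
A_\sX(b)\le1\le A_\sY(b).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of curves of $X$ over $y$. Suppose that there are at least two. By \eqref{eq_star}, over a neighbourhood of $y$ the divisor $K_X+B_X$ is the pull-back of $K_Y+B_Y$ plus an effective exceptional divisor $\Delta$. Since $\Delta^2\le0$, some curve $E$ over $y$ has
\[
(K_X+B_X)\cdot E=\Delta\cdot E\le0 .
\]
Let $X\to X'$ be the contraction of $E$, and keep the multiplicities of the other curves. Then $K_X+B_X$ is the pull-back of $K_{X'}+B_{X'}$ plus a non-negative multiple of $E$. So we obtain an orbisurface $\sX'\le\sX$, and $\sY\le\sX'$ by Lemma \ref{lem_compare}(ii). As $A_\sX\le A_{\sX'}$, a point $b$ which works for $\sX'$ also works for $\sX$.

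Suppose now that there is a single curve $E$ over $y$. If $E=F_v$ in some chart, take $b=m_\sX(E)v$. Otherwise, let $F=F_v$ be given by Proposition \ref{prop_gap}. There is an integer $k$ with $1/a_\sY(F)\le k\le1/a_\sX(F)$, and we take $b=kv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_step}]
Fix the chart of Lemma \ref{lem_candidate}. Among the interior points satisfying \eqref{eq_candidate}, choose $b$ with $A_\sY(b)\in\frac1r\Z$ minimal. Lemma \ref{lem_toric}(iii) gives $A_\sY(b)>1=A_{\sY_b}(b)$, and so $\sY\le\sY_b$.

By Lemma \ref{lem_compare}(ii), it remains to check that $a_\sX(C)\le a_{\sY_b}(C)$ for the curves $C$ of $\sY_b$ and of $\sX$. For the curve extracted in $\sY_b$, this is the inequality $A_\sX(b)\le1$. If $C$ is not a divisor over $y$, it follows from $\sY\le\sX$.

So let $C$ be a curve of $X$ over $y$. If $C$ is not toric, then $a_{\sY_b}(C)>1\ge a_\sX(C)$ by Lemma \ref{lem_toric}(ii). If $C=F_u$, then $w\coloneqq m_\sX(C)u$ satisfies \eqref{eq_candidate}, and hence $A_\sY(w)\ge A_\sY(b)$. Write $w=\alpha b+\alpha'e_i$ with $\alpha,\alpha'\ge0$ and $i\in\{1,2\}$. Then
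\[
A_{\sY_b}(w)=\alpha+\alpha'\ge\frac{\alpha A_\sY(b)+\alpha'}{A_\sY(b)}=\frac{A_\sY(w)}{A_\sY(b)}\ge1=A_\sX(w).\qedhere
\]
\end{proof}

\section{Derived categories under elementary steps}\label{sec_steps}

\subsection{Toric extractions and contractions}

\begin{proposition}\label{prop_toric}
Let $b=(\beta_1,\beta_2)$ be an interior point in a chart at $z\in\sZ$, and put $A\coloneqq A_\sZ(b)=\beta_1+\beta_2$.
\begin{enumerate}[(i)]
\item If $A\ge1$, then $D(\sZ_b)=\langle E_1,\dots,E_n,D(\sZ)\rangle$.
\item If $A\le1$, then $D(\sZ)=\langle E_1,\dots,E_n,D(\sZ_b)\rangle$.
\end{enumerate}
In both cases the $E_i$ are exceptional objects, and
\[
n=r\,|A-1|=\sum_F|h_{\sZ_b}(F)-h_\sZ(F)| .
\]
\end{proposition}

\begin{proof}
We have $\det_N(e_1,e_2)=r$ and $\det_N(e_1,b)+\det_N(b,e_2)=rA$. All the differences $h_{\sZ_b}(F)-h_\sZ(F)$ have the same sign, so the two expressions for $n$ agree by Lemma \ref{lem_toric}(iv).

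Choose an integer $d>0$ with $db\in\Z^2$, and let $\sW=\sZ_{db}$. Denote by $\sE\subset\sZ_b$ and $\sE'\subset\sW$ the reduced exceptional divisors. There are morphisms
\[
\sZ\xleftarrow{\ q\ }\sW\xrightarrow{\ p\ }\sZ_b ,
\]
where $q$ is the stacky weighted blow-up with weights $db$, and $p$ is the $d$-th root stack along $\sE$. We will use $\Phi=p_*\dL q^*$ in case (i), and $\Psi=\dR q_*p^*$ in case (ii). Both are the identity away from $z$, so we may compute in the chart.

\emph{Line bundles.} Grade $S=\C[x_1,x_2,t]$ by the group
\[
\Lambda=\Z^3/\{(u_1,u_2,\beta_1u_1+\beta_2u_2)\mid u\in M\},
\]
and let $\chi_1,\chi_2,\tau\in\Lambda$ be the degrees of the variables. Let $H$ be the diagonalizable group with character group $\Lambda$. Inside $[\operatorname{Spec}S/H]$, the stack $\sZ$ is the open set $t\ne0$, the stack $\sZ_b$ is the open set $(x_1,x_2)\ne0$, and $\sE$ is cut out by $t$. Each $\lambda\in\Lambda$ gives line bundles $\sO(\lambda)$ on $\sZ$ and $\sO_b(\lambda)$ on $\sZ_b$.

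Define $\deg\colon\Lambda\to\Q$ by $\deg\chi_i=\beta_i$ and $\deg\tau=-1$. The quotient $\Lambda/\Z\tau$ is the character group of $G$. Hence a half-open interval whose length $L$ lies in $\deg\Lambda$ contains the degrees of exactly $rL$ elements of $\Lambda$. The bundles $\sO(\lambda)$ with degree in a half-open interval of length $1$ generate $D(\sZ)$. The bundles $\sO_b(\lambda)$ with degree in a half-open interval of length $A$ generate $D(\sZ_b)$, because the Koszul complex of $x_1,x_2$ is exact on $\sZ_b$.

Cohomology is computed by listing Laurent monomials:
\begin{equation}\label{eq_coh}
\begin{aligned}
H^*(\sZ,\sO(\lambda))&=S_\lambda&&\text{if }\deg\lambda<1,\\
H^*(\sZ_b,\sO_b(\lambda))&=S_\lambda&&\text{if }\deg\lambda>-A,\\
H^*(\sE,\sO_\sE(\lambda))&=\C[x_1,x_2]_\lambda&&\text{if }\deg\lambda>-A.
\end{aligned}
\end{equation}
In each line the cohomology is concentrated in degree zero. Indeed, a monomial of $S[t^{-1}]$ which is not in $S$ has degree at least $1$. In the last two lines, $H^1$ is spanned by monomials in which both $x_i$ have negative exponent and $t$ has non-negative exponent, and these have degree at most $-A$.

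\emph{Full faithfulness.} Comparing the divisors of $x_1,x_2,t$ on $\sW$ gives
\[
p^*\sO_b(\lambda)=q^*\sO(\lambda)\otimes\sO_\sW(-d\deg(\lambda)\,\sE').
\]
We have $p_*\sO_\sW(j\sE')=\sO$ for $0\le j<d$. The same monomial computation gives $\dR q_*\sO_\sW(j\sE')=\sO$ for $0\le j<dA$. Therefore
\begin{align*}
\Phi(\sO(\lambda))&=\sO_b(\lambda)&&\text{if }0\le\deg\lambda<1,\\
\Psi(\sO_b(\lambda))&=\sO(\lambda)&&\text{if }-A<\deg\lambda\le0 .
\end{align*}
In case (i) use the first range, and in case (ii) the second. Any two elements $\lambda,\mu$ of the range satisfy $|\deg(\mu-\lambda)|<\min(1,A)$. By \eqref{eq_coh}, the graded Hom space between the corresponding bundles is $S_{\mu-\lambda}$ on both stacks. The functor induces this identification, since it is the identity on a dense open set. It is thus fully faithful on a set of generators, and hence fully faithful.

\emph{The complement in case (i).} Consider the $r(A-1)$ sheaves $\sO_\sE(\lambda)$ with $1-A\le\deg\lambda<0$. If $0\le\deg\mu<1$, then $-A<\deg(\lambda-\mu)<0$. By \eqref{eq_coh}, these sheaves therefore lie in $\ker\Phi^R$. Consider the resolution
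\begin{equation}\label{eq_res}
0\to\sO_b(\lambda-\tau)\to\sO_b(\lambda)\to\sO_\sE(\lambda)\to0 .
\end{equation}
It shows that $\Hom^*(\sO_\sE(\lambda),\sO_\sE(\lambda'))$ is computed from the cohomology of $\sO_\sE(\lambda'-\lambda)$ and of $\sO_\sE(\lambda'-\lambda+\tau)$. Suppose that $\deg\lambda'\le\deg\lambda$. Then the second bundle has degree in $(-A,0)$ and is acyclic. The first is acyclic unless $\lambda'=\lambda$, in which case its cohomology is $\C$. So our sheaves form an exceptional collection, ordered by increasing degree.

By \eqref{eq_res}, this collection and the image of $\Phi$ generate every $\sO_b(\lambda)$ with $1-A\le\deg\lambda<1$. This interval has length $A$, so they generate $D(\sZ_b)$ in the chart.

\emph{The complement in case (ii).} Let $\sO_z$ be the structure sheaf of the residual gerbe. Consider the $r(1-A)$ sheaves $\sO_z(\lambda)$ with $-1<\deg\lambda\le-A$. They lie in $\ker\Psi^R$, because distinct elements of degree in $(-1,0]$ give distinct characters of $G$. The Koszul resolution of $\sO_z(\lambda)$ consists of the bundles $\sO(\lambda-\chi_I)$, where $I\subset\{1,2\}$ and $\chi_I=\sum_{i\in I}\chi_i$. Hence $\Hom^*(\sO_z(\lambda),\sO_z(\lambda'))$ has a basis indexed by the sets $I$ such that
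\[
\lambda'=\lambda-\chi_I+j\tau\quad\text{for some }j\in\Z .
\]
Since $|\deg(\lambda'-\lambda)|<1-A$ and $0\le\deg\chi_I\le A$, we must have $j=0$. Then either $I=\emptyset$ and $\lambda'=\lambda$, or $\deg\lambda'<\deg\lambda$. So these sheaves form an exceptional collection, ordered by decreasing degree.

The bundle $\sO(\tau)$ is trivial, so the image of $\Psi$ contains $\sO(\lambda)$ for $-1-A<\deg\lambda\le-1$. The Koszul resolutions and induction on the degree now produce every $\sO(\lambda)$ with $-1<\deg\lambda\le-A$. Together these bundles generate $D(\sZ)$ in the chart.

Finally, we return to the global situation. The exceptional sheaves are supported over $z$, so they extend by zero, and morphisms out of them can be computed in the chart. An object right orthogonal to them and killed by the right adjoint vanishes away from $z$. It also vanishes near $z$, by what we have just shown.
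\end{proof}

\subsection{Root steps}\label{sec_root}

Let $\sZ$ be an orbisurface, and let $C\subset Z$ be a curve of multiplicity one whose reduced preimage $\sC\subset\sZ$ is smooth. The $m$-th root stack $\pi_m\colon\sZ[m]\to\sZ$ along $\sC$ is the orbisurface obtained by giving $C$ the multiplicity $m$. A \emph{root step} is the passage from $\sZ[m]$ to $\sZ[m+1]$.

\begin{proposition}\label{prop_root}
There is a semiorthogonal decomposition
\[
D(\sZ[m+1])=\langle E_1,\dots,E_n,D(C),D(\sZ[m])\rangle ,
\]
where the $E_i$ are exceptional and $n=\sum_{F\ne C}\bigl(h_{\sZ[m+1]}(F)-h_{\sZ[m]}(F)\bigr)$.
\end{proposition}

\begin{proof}
Let $L_m$ be the tautological $m$-th root of $\sO(\sC)$, so that $\pi_{m*}L_m^j=\sO(\lfloor j/m\rfloor\sC)$. Let $\Phi$ be pull-back to $\sZ[m(m+1)]$ followed by push-forward to $\sZ[m+1]$. Locally on $\sZ$, the bundles $L_m^i$ with $0\le i<m$ generate $D(\sZ[m])$. For these $i$ we have
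\[
\Phi(L_m^i)=L_{m+1}^{\lfloor i(m+1)/m\rfloor}=L_{m+1}^i .
\]
Since $\lfloor j/m\rfloor=\lfloor j/(m+1)\rfloor$ for $|j|<m$, the functor $\Phi$ is fully faithful.

Locally, a sheaf on $\sZ[m+1]$ is a $\Z/(m+1)$-graded module over $\sO_\sZ[s]/(s^{m+1}-f)$, where $f$ is an equation of $\sC$. A complex lies in $\ker\Phi^R$ exactly when its cohomology sheaves are concentrated in the one degree not detected by $L_{m+1}^0,\dots,L_{m+1}^{m-1}$. Such sheaves are killed by $s$. They are obtained from sheaves on $\sC$ by pulling back to the gerbe $\{s=0\}$, twisting by $L_{m+1}^m$ and pushing forward. This operation is fully faithful on $D(\sC)$: it is one of the components of the standard decomposition of a root stack \cite{IU15,BLS16}. Hence $\ker\Phi^R\simeq D(\sC)$.

The orbifold curve $\sC$ is in turn a root stack over the smooth curve $C$. By the same references, $D(\sC)=\langle E_1,\dots,E_n,D(C)\rangle$ with $n=\sum_{z\in C}(r_z-1)$, where $r_z$ is the order of the stabilizer of $\sZ$ at $z$.

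It remains to rewrite $n$. As $\sC$ is smooth, the stabilizer at $z\in C$ is abelian, and $\sC$ is an axis in a suitable chart. Apply Lemma \ref{lem_toric}(iv) with $s=0$. When $m$ increases by one, the determinant $mr_z$ increases by $r_z$ and the multiplicity of the axis increases by $1$. So the sum of $h(F)$ over the divisors over $z$ increases by $r_z-1$.
\end{proof}

\section{Factorization and the DK conjecture}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_fact}]
After McKay modifications, we may assume that $\sX$ and $\sY$ are faithful.

\emph{Step 1: extracting the curves of $X$.} Consider the set
\[
J(\sY)=\{(F,k)\mid k\in\Z_{>0},\ k\,a_\sX(F)\le1<k\,a_\sY(F)\}.
\]
It is finite. Indeed, only finitely many divisors exceptional over $X$ have $a_\sX(F)\le1$, and $a_\sX$ and $a_\sY$ agree on almost all curves of $X$.

Suppose that some curve of $X$ does not lie on $Y$. Let $W$ be the normalized graph. Give a curve of $W$ its multiplicity in $\sY$ if it lies on $Y$, and its multiplicity in $\sX$ otherwise. By Lemma \ref{lem_compare}, this defines an orbisurface with $\sY\le\sW\le\sX$. The pair $\sY\le\sW$ satisfies \eqref{eq_star}, and $W\to Y$ contracts a curve. Theorem \ref{thm_step} gives a toric extraction with
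\[
\sY\le\sY_b\le\sW\le\sX\qquad\text{and}\qquad A_\sY(b)>1 .
\]
Replace $\sY$ by $(\sY_b)^\flat$. The set $J$ gains no element, and it loses the element corresponding to $b$. So after finitely many repetitions every curve of $X$ lies on $Y$, and $Y\to X$ is a morphism.

\emph{Step 2: raising multiplicities.} Let $x\in X$, and choose a chart of $\sX$ at $x$. A curve $E\subset Y$ over $x$ has $a_\sX(E)\le a_\sY(E)\le1$, so it is toric by Lemma \ref{lem_toric}(ii). A curve $C\subset X$ has $m_\sY(C)\le m_\sX(C)$, and in the chart the curves with $m_\sX(C)>1$ are contained in the axes. Thus $\sY$ is a toric stack over each chart of $\sX$.

The two axes cannot belong to one curve of multiplicity $m>1$ in $\sX$. Otherwise the stabilizer would contain $\diag(\zeta_m,\zeta_m^{-1})$, whereas $\sX$ is faithful. So if $m_\sY(C)<m_\sX(C)$, then $C$ is a single toric curve over each chart centred on $C$. Giving it multiplicity one, we obtain an orbisurface $\sZ$ in which its preimage is smooth, and $\sY=\sZ[m_\sY(C)]$. Perform the root step along $C$. The result is still $\le\sX$ by Lemma \ref{lem_compare}(ii). Repeating this, we reach $m_\sY(C)=m_\sX(C)$ for all curves $C$ of $X$.

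\emph{Step 3: contracting the remaining curves.} Over a chart at $x$, the stack $\sY$ now has a stacky fan $e_1=b_0,b_1,\dots,b_{s+1}=e_2$. The linear function $A_\sX(\beta_1,\beta_2)=\beta_1+\beta_2$ is at most $1$ at each $b_j$, and equals $1$ at $b_0$ and $b_{s+1}$. If $s\ge1$, choose $i\in\{1,\dots,s\}$ with $A_\sX(b_i)$ minimal, and write $b_i=\alpha b_{i-1}+\alpha'b_{i+1}$ with $\alpha,\alpha'>0$. Then
\[
A_\sX(b_i)=\alpha A_\sX(b_{i-1})+\alpha'A_\sX(b_{i+1})\ge(\alpha+\alpha')A_\sX(b_i),
\]
so $\alpha+\alpha'\le1$. Deleting $b_i$ gives an orbisurface $\sZ$ with $\sY=\sZ_{b_i}$ and $A_\sZ(b_i)=\alpha+\alpha'\le1$. By Lemma \ref{lem_compare}(ii), we have $\sY\le\sZ\le\sX$. Finitely many such toric contractions lead to $\sX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take the chain just constructed. Propositions \ref{prop_mckay}, \ref{prop_toric} and \ref{prop_root} embed each $D(\sZ^i)$ in $D(\sZ^{i+1})$ and decompose its right orthogonal. Composing these embeddings gives $\Phi$, together with a decomposition of $D(\sX)$ whose other components are curves and exceptional objects. It remains to count them.

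A common curve $C$ is never extracted or contracted along the chain. Its multiplicity changes only in root steps along $C$, and there are $m_\sX(C)-m_\sY(C)$ of these. Each contributes the derived category of the normalization of $C$. This gives (i).

Any other curve $C$ along which a root step occurs is exceptional over $X$ or over $Y$. Since these surfaces have rational singularities, $C\simeq\mathbb P^1$. Then $D(C)$ is generated by two exceptional objects, and $h(C)=2m(C)$ increases by two in that step. With this convention, each step contributes
\[
\sum_F\bigl(h_{\sZ^{i+1}}(F)-h_{\sZ^i}(F)\bigr)
\]
exceptional objects, where $F$ runs over the divisors which are not common curves. Summing over $i$ gives (ii).

If $\sX$ and $\sY$ are $K$-equivalent, all these numbers vanish, and $\Phi$ is an equivalence. Otherwise, Lemma \ref{lem_compare}(ii) provides a curve $C$ of $X$ or of $Y$ with $1/a_\sY(C)<1/a_\sX(C)$. One of these two numbers is an integer, so $h_\sY(C)<h_\sX(C)$. Hence $C$ contributes to (i) or to (ii), and $\Phi$ is not an equivalence.
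\end{proof}

For orbifold curves, \eqref{eq_K} says that multiplicities increase, and the first paragraph of the proof of Proposition \ref{prop_root} gives the embedding. Together with \cite[Thms.~1.3 and 1.4]{ZZ26}, we obtain:

\begin{corollary}
Conjecture \ref{conj} holds in dimension $n$ if and only if $n\le2$.
\end{corollary}

\subsection{Comparison with \cite{IU15}}

For any orbisurface $\sX$, the minimal resolution $Y$ of its coarse space satisfies $Y\le\sX$. Theorem \ref{thm_main} then decomposes $D(\sX)$ into $D(Y)$, exceptional objects, and $m_\sX(C)-1$ copies of the normalization of each branch curve $C$. Decompositions of this kind are constructed in \cite{IU15}. For the canonical stack of a quotient singularity $\C^2/G$, the number of exceptional objects found there is the number of non-special representations of $G$. Theorem \ref{thm_main} gives a count in terms of log discrepancies, which applies equally to maps with no toroidal structure. We end with such a map.

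\begin{example}
Let $Y$ be a smooth projective surface, and consider a curve on $Y$ with an ordinary cusp. Blow up three times to obtain normal crossings at the cusp. Then blow up five more times, each time at the point where the strict transform meets the last exceptional curve. Contract the first seven exceptional curves, and let $\sX$ be the canonical stack of the resulting surface $X$.

The contracted curves form a star with a central $(-2)$-curve $F$ and arms $[2]$, $[3]$ and $[2,2,2,2]$. The stabilizer at the singular point of $X$ is the product of $\mu_{11}$ and the binary icosahedral group. We have $Y\le\sX$, and in the notation of Proposition \ref{prop_gap},
\[
(n_1,n_2)=(2,3),\qquad a_Y(F)=5,\qquad a_\sX(F)=\tfrac1{11}.
\]
The log discrepancies of $\sX$ along the three arms are $\frac6{11}$; $\frac4{11}$; and $\frac3{11},\frac5{11},\frac7{11},\frac9{11}$. The eight exceptional curves contribute $42$ to the sum in Theorem \ref{thm_main}(ii), and the divisors over their intersection points contribute $57$. So the complement of $D(Y)$ in $D(\sX)$ is generated by an exceptional collection of length $99$.

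This agrees with the difference between the orbifold Euler numbers of $\sX$ and $Y$. The exceptional curve of $X\to Y$ accounts for $1$, and the stabilizer has $11\cdot9-1=98$ non-trivial conjugacy classes.
\end{example}

\begin{thebibliography}{99}

\bibitem{Art62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{BLS16}
D.~Bergh, V.~A. Lunts, and O.~M. Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. (N.S.) \textbf{22} (2016), 2535--2568.

\bibitem{BO02}
A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the International Congress of Mathematicians, Vol.~II (Beijing, 2002), 47--56.

\bibitem{BCS05}
L.~A. Borisov, L.~Chen, and G.~G. Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

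\bibitem{BKR01}
T.~Bridgeland, A.~King, and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem{CT08}
J.-C. Chen and H.-H. Tseng, \emph{A note on derived McKay correspondence}, Math. Res. Lett. \textbf{15} (2008), 435--445.

\bibitem{GS17}
A.~Geraschenko and M.~Satriano, \emph{A ``bottom up'' characterization of smooth Deligne--Mumford stacks}, Int. Math. Res. Not. IMRN (2017), 6469--6483.

\bibitem{IU15}
A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. (2) \textbf{67} (2015), 585--609.

\bibitem{KV00}
M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000), 565--576.

\bibitem{Kaw02}
Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

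\bibitem{Kaw05}
Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 211--231.

\bibitem{Kaw06a}
Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006), 517--535.

\bibitem{Kaw06b}
Y.~Kawamata, \emph{Derived equivalence for stratified Mukai flop on $G(2,4)$}, Mirror symmetry V, AMS/IP Stud. Adv. Math., vol.~38, 2006, 285--294.

\bibitem{Kaw16}
Y.~Kawamata, \emph{Derived categories of toric varieties III}, Eur. J. Math. \textbf{2} (2016), 196--207.

\bibitem{Kaw18}
Y.~Kawamata, \emph{Derived McKay correspondence for $GL(3,\mathbf C)$}, Adv. Math. \textbf{328} (2018), 1199--1216.

\bibitem{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 195--279.

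\bibitem{ZZ26}
N.~Zhang and S.~Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502 (2026).

\end{thebibliography}

\end{document}
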